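# Bounded decoding complexity in arbitrary transversal circuits with random magic state injection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that randomly placed magic state injections bound the volume of sequential correlated decoding in every circuit of two-qubit Clifford gates, whatever its connectivity. Such a bound was recently observed numerically for random gates. Our hypothesis is that injections occur independently, at density $\kappa$, and about more than one Pauli axis. After a transient of $O(\kappa^{-1}\log N)$ layers on $N$ logical qubits, the decoding volume of each measurement has an exponential tail of rate $\Omega(\kappa)$ beyond an offset $n_0$ that is independent of circuit width and depth. On finite-dimensional lattices, $n_0$ is polynomial in $1/\kappa$. For unrestricted connectivity, its worst-case value is $\exp\exp[\Theta(\log^2(1/\kappa))]$. We also show that the decoding volume is exactly independent of which measurement products are decoded, and that for uniformly random two-qubit gates its asymptotic decay rate is linear in $\kappa$.

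## I. Introduction

Transversal gates allow a fault-tolerant quantum computer to run with a constant number of syndrome-extraction rounds per logical operation [1]. The price is that syndromes must be decoded jointly across gates and code blocks. One approach decodes only reliable products of logical measurements, using the checks along their backpropagation [2, 3]. The resulting graphs can grow exponentially with depth. Proposed remedies include committing earlier corrections [2], windows [3], decoder-aware scheduling [4], and decoders specialized to injection sequences [5].

Sieberer and Giudice [6] recently found that magic state injection itself limits this growth when corrections are committed. By balancing the rates at which checks are produced and consumed, they obtained the mean decoding volume in the stationary regime. Their simulations of random circuits on 16 and 128 qubits showed exponential tails and no visible dependence on the choice of reliable products. The fits suggested a decay rate $\kappa^\alpha$ with $\alpha$ slightly below one. They left structured circuits as an open problem.

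A rate balance does not control individual measurements, and the obvious estimate for an individual measurement fails. Up to $2^s$ locations lie $s$ layers back in its light cone, while an error there may escape all intervening measurements with probability $e^{-O(\kappa s)}$. At small $\kappa$, this leaves room for an unbounded decoding volume.

Here, we show that no circuit can exploit this room. Clifford gates are invertible, so errors that converge on one qubit must keep a record of their origins. Keeping the record exposes it to measurements, and erasing it requires further propagation, which is exposed as well. This gives a tail bound for every Clifford circuit, with an offset whose doubly logarithmic order we determine.

Several of our tools come from other fields. The cost of erasing records is the subject of Bennett's reversible pebble game [7]. Our counting bound resembles the cumulative lower bound for pebbling a line [8], but applies to all Clifford circuits. It uses information distance [9], and incompressibility has been applied to reversible computation before [10]. The passage from single errors to tails adapts the tree-graph method of percolation theory [11].

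Section II defines the model and identifies the checks that each measurement processes. Section III presents the bounds, and Sec. IV discusses their scope. The longer proofs are in the appendices.

## II. Sequential correlated decoding in transversal circuits

### A. Circuit model and complexity measure

A *skeleton* is a sequence of layers of disjoint one- and two-qubit Clifford gates on $N$ logical qubits. Idle qubits carry identity gates. The *site* $(j,u)$ is the wire of qubit $j$ between layers $u$ and $u+1$, and $u$ is its *time*. Pauli operators are taken modulo phases.

At each site with $u\ge1$ we insert a possibly empty list of $T$ gates, each about a Pauli axis. Each is implemented by gate teleportation, with one measurement and a conditional Clifford correction. Errors are always propagated through the Clifford circuit that was actually executed. An incoming Pauli error that anticommutes with the axis flips the measurement. An error that commutes with the axis passes through unchanged, whichever correction is applied.

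We use the complexity measure of Ref. [6]. At each position in the circuit, the $X$-type checks of a code block form one *check set* and its $Z$-type checks form another. A check set $\xi$ belongs to the decoding graph of a measurement product exactly when a single-qubit logical error $E_\xi$ at that position flips the product. Here $E_\xi=Z$ for $X$-type checks and $E_\xi=X$ for $Z$-type checks.

Measurements are treated in temporal order. Whenever the current measurement forms a reliable product with earlier ones, one such product is decoded. The normalized check count $N_C$ is the number of check sets in its graph that have not appeared before. If no such product exists, $N_C=0$.

We make two assumptions.

* **(A1)** The injection lists are independent of each other and of the skeleton. At every site with $u\geq1$, each of $X,Y,Z$ anticommutes with some axis in the list with probability at least $q>0$.
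* **(A2)** Each site, together with its auxiliary blocks, carries at most $\nu$ check sets.

One injection with probability $\kappa$ about a uniformly random axis gives $q=2\kappa/3$. An $X$ slot and a $Z$ slot, each filled with probability $\kappa$, give $q=\kappa$.

The main ensembles of Ref. [6] use uniformly random two-qubit Clifford gates, in a brickwork (taken here on a ring) or on random pairings. Their injections are about the $Z$ axis. Conjugating each site by an independent uniform single-qubit Clifford makes the axes uniform, and leaves the gates uniform and independent of the axes. These ensembles therefore satisfy our assumptions with $q=2\kappa/3$ and $\nu=9$.

Some condition on the axes is necessary. Let a qubit idle under $Z$-axis injections and then undergo a Hadamard gate and one more injection. The last measurement processes all $X$-type checks of the idle period, however long it was.

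Throughout, we condition on the presence of the measurement under study, which may belong to an injection or to the final readout.

### B. Choice of reliable measurement products

Let $D_i(E)\in\mathbb F_2^i$ record which of the first $i$ measurements an error $E$ flips. Let $\mathcal G$ be the group of logical Pauli stabilizers of the initial state, and put $\mathcal W_i=\{D_i(G):G\in\mathcal G\}$. By definition [2, 3], the reliable products of the first $i$ measurements form the space $\mathcal W_i^\perp$.

**Lemma 1.** *A check set $\xi$ has been processed after step $i$ if and only if $D_i(E_\xi)\notin\mathcal W_i$.*

*Proof.* The vectors of $\mathcal W_i^\perp$ with last entry zero form a copy of $\mathcal W_{i-1}^\perp$. The decoder selects a vector with last entry one whenever there is one. By induction, the selected vectors span $\mathcal W_i^\perp$. Thus $E_\xi$ flips some selected product exactly when $D_i(E_\xi)\notin(\mathcal W_i^\perp)^\perp=\mathcal W_i$. ∎

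The four prescriptions compared in Ref. [6], and all others, therefore process identical checks at every step of every realization.

### C. First-detection rule

After a transient, the initial state drops out of this criterion. Define

$$\delta_t=4N e^{-q(t-2)/4}.$$

**Lemma 2.** *Let $M$ be a measurement at time $t$. Except with probability $\delta_t$, the check sets newly processed at $M$ are exactly those $\xi$ for which $M$ is the first measurement flipped by $E_\xi$.*

The proof is in Appendix A. The inputs may instead be *fully prepared*, with all code stabilizers known, as is assumed for magic states. This costs $O(d)$ rounds once, for code distance $d$, and lets every measurement be decoded directly. Formally, $\mathcal G$ is then trivial, so Lemma 2 holds with $\delta_t=0$ by Lemma 1.

## III. Complexity in arbitrary circuits

### A. Decoding complexity

**Theorem 1.** *Assume (A1) and (A2). For every skeleton, every measurement at time $t$, and every $n>0$,*

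$$\Pr[N_C\ge n_0+n]\le e^{-qn/(2\nu)}+\delta_t, \tag{1}$$

*where, for an absolute constant $C$,*

$$n_0\le\nu\exp\exp\!\big[C\ln^2(2/q)\big]. \tag{2}$$

*If the gates have bounded range on a $D$-dimensional lattice, one can take $n_0=O\big(\nu\,[q^{-1}\ln(2/q)]^{D+1}\big)$. For fully prepared inputs, the term $\delta_t$ is absent.*

Since the bound holds for each measurement, it also controls the largest instance. With fully prepared inputs and $N_M$ potential measurements, all decoding volumes are below $n_0+(2\nu/q)\ln(N_M/\epsilon)$ with probability at least $1-\epsilon$.

### B. Counting errors of low cumulative weight

A *seed* $\sigma$ is a nontrivial Pauli operator born at one site and propagated forward by the skeleton alone. It *occupies* the sites where the resulting string is nontrivial. If it occupies $y$, let $w(\sigma,y)$ be the number of sites it occupies at times before that of $y$. Define

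$$\chi(\mu)=\max_y\sum_{\sigma\text{ occupying }y}e^{-\mu w(\sigma,y)}.$$

Counting Pauli paths by cumulative weight is familiar from noisy-circuit simulation, where the number of paths of weight $w$ is bounded by $2^{O(w)}$ [12]. A bound of that form controls $\chi(\mu)$ only for large $\mu$. The following deterministic statement covers all $\mu$.

**Proposition 1.** *For every skeleton and $0<\mu\le1$,*

$$\chi(\mu)\le\exp\exp\!\big[O(\ln^2(2/\mu))\big],$$

*with an absolute implied constant.*

We prove this in Appendix B. On a lattice, a direct estimate is better. Let $B_s$ be the largest number of sites that lie $s$ layers back in the light cone of any site, so that always $B_s\le2^s$. A seed born $s$ layers back has $w\ge s$. Hence

$$\chi(\mu)\le3\sum_{s\ge0}B_se^{-\mu s}, \tag{3}$$

which is $O(\mu^{-D-1})$ when $B_s=O((s+1)^D)$.

### C. From single errors to the tail bound

Let $o$ be the site of the measurement $M$, at time $t$. A site at time $t-s$ has *depth* $s$. Call a seed *relevant* if it is born at positive depth and occupies $o$. Call it *live* if, in addition, it commutes with every injection axis it meets after its birth site and before time $t$.

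Suppose $M$ is the first measurement flipped by $E_\xi$, and $\xi$ is not at $o$. Then $E_\xi$ leaves its site as a live seed. Under the first-detection rule,

$$N_C\le\nu(1+V), \tag{4}$$

where $V$ is the number of sites at which a live seed is born.

For relevant seeds $\sigma_1,\dots,\sigma_k$, let $S$ consist of $o$ and all sites of positive depth that they occupy. Every site of $S$ other than $o$ and the birth sites has an independent chance of at least $q$ to detect one of the seeds. Therefore

$$\Pr[\sigma_1,\dots,\sigma_k\text{ all live}]\le(1-q)^{|S|-k-1}\le e^{2k}e^{-q|S|}. \tag{5}$$

**Lemma 3.** *Summing over ordered $k$-tuples of relevant seeds,*

$$\sum_{\sigma_1,\dots,\sigma_k}e^{-2\mu|S|}\le k!\,\big[\chi(\mu)/\mu\big]^k .$$

*Proof.* Let $S_i$ be the set defined by the first $i$ seeds, with $S_0=\{o\}$. The seed $\sigma_i$ meets $S_{i-1}$, at the latest at $o$. If it first does so at $y$, all $w(\sigma_i,y)$ sites it occupied earlier are new. Summing over $y$ gives

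$$\sum_{\sigma_i}e^{-\mu(|S_i|-|S_{i-1}|)}\le\chi(\mu)\,|S_{i-1}|. \tag{6}$$

Iterating this bound yields

$$\sum_{\sigma_1,\dots,\sigma_k}\frac{e^{-\mu|S|}}{|S_0|\cdots|S_{k-1}|}\le\chi(\mu)^k.$$

The claim follows from $|S_0|\cdots|S_{k-1}|\le|S|^k\le k!\,\mu^{-k}e^{\mu|S|}$. ∎

*Proof of Theorem 1.* Set

$$\chi=\chi(q/8),\qquad s_0=\Big\lceil\frac8q\ln\frac{120\chi}{q}\Big\rceil,\qquad n_0=\nu\sum_{s=0}^{s_0}B_s .$$

Let $V'$ count the sites of depth greater than $s_0$ at which a live seed is born. Equation (4) gives $N_C\le n_0+\nu V'$.

List the live seeds of depth greater than $s_0$ in order of birth. Keep each one unless, at time $t$, it is a product of those already kept. Suppose $k$ seeds are kept, and form their set $S$. It satisfies two lower bounds.

* Since the skeleton is invertible, a discarded seed is already at its birth a product of kept seeds. One of them occupies its birth site. Hence $|S|\ge V'$.
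* At each depth $1,\dots,s_0$, the kept seeds are $k$ independent Pauli strings, so they occupy at least $k/2$ sites. Hence $|S|\ge ks_0/2$.

If $V'\ge v>0$, there is thus a nonempty set of $k$ live seeds with

$$e^{-q|S|}\le e^{-qv/2}\,e^{-qks_0/8}\,e^{-q|S|/4}.$$

We take a union bound over unordered sets, using Eq. (5) and Lemma 3 with $\mu=q/8$:

$$\Pr[V'\ge v]\le e^{-qv/2}\sum_{k\ge1}\Big(\frac{8e^2\chi}{q}\,e^{-qs_0/8}\Big)^k\le e^{-qv/2}.$$

The last step uses $8e^2/120<1/2$. Taking $v=n/\nu$ and adding the exceptional probability of Lemma 2 proves Eq. (1).

Proposition 1 and $n_0\le\nu2^{s_0+1}$ give Eq. (2). On a lattice, Eq. (3) gives $s_0=O(q^{-1}\ln(2/q))$, and $n_0=O(\nu s_0^{D+1})$. ∎

### D. Optimality of the offset

The double exponential in Eq. (2) cannot be avoided.

**Theorem 2.** *Let each site receive one injection with probability $\kappa\le1/64$, about a uniformly random axis. Put $j=\lfloor\frac13\log_2(1/\kappa)\rfloor-1$ and $\ell=2^{j^2}$. There is a CNOT skeleton with fully prepared inputs and a measurement for which*

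$$\mathbb E[N_C]\ge2^{\ell/2}.$$

*Consequently, the smallest offset for which Eq. (1) holds for all skeletons satisfies $\ln\ln n_0=\Theta(\ln^2(1/\kappa))$ as $\kappa\to0$ at fixed $\nu$. This conclusion holds for either kind of input preparation.*

The skeleton computes a parity on a binary tree and erases intermediate results by Bennett's strategy [7]. Details are in Appendix C. The average over measurements is still $O(\nu/\kappa)$, since each check is processed at most once. A small average is therefore compatible with extremely large individual instances.

### E. Random circuits

Theorem 1 also applies to random skeletons. For the two main ensembles of Ref. [6], we can say more. Let $\Pr_\infty$ denote the stationary law, obtained as $t\to\infty$ at fixed $N$. Let $b_-$ and $b_+$ be the lower and upper limits of $-n^{-1}\ln\Pr_\infty[N_C\ge n]$ as $n\to\infty$.

**Theorem 3.** *For uniformly random two-qubit Clifford gates, in a ring brickwork or on random pairings, every even $N$, and $0<\kappa<1$,*

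$$\frac{\kappa}{27}\le b_-\le b_+\le-\frac13\ln(1-\kappa). \tag{7}$$

*For random pairings there is also an absolute constant $c'>0$ such that, for all $n>0$,*

$$\Pr[N_C\ge9+n]\le2e^{-c'\kappa^3n}+\delta_t. \tag{8}$$

The proof is in Appendix D. Equation (7) shows that an asymptotic decay rate $b\sim\kappa^\alpha$ must have $\alpha=1$. The smaller exponents fitted in Ref. [6] cannot describe this rate as $\kappa\to0$. Equation (8) and the lattice case of Theorem 1 show that both ensembles have decoding volumes polynomial in $1/\kappa$, uniformly in $N$.

## IV. Conclusions and outlook

Bounded decoding volume does not rely on random gates or on scrambling. It follows from the invertibility of Clifford gates and from independent injections that can detect every Pauli error. Connectivity determines how large the bound is: it is polynomial in $1/\kappa$ for lattices and random pairings, and doubly exponential in $\log^2(1/\kappa)$ in the worst case. The worst-case bound is thus a statement of principle and not a practical resource estimate.

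Our results have three limitations. First, assumption (A1) excludes fully deterministic placements of $T$ gates. It also excludes the third ensemble of Ref. [6], built from $\{H,S,CX\}$ with $Z$-axis injections. Second, unless the inputs are fully prepared, we do not control the first $O(q^{-1}\log N)$ layers. Third, we bound the check count only. The cost of constructing the graphs, and their matchability after commitments in circuits with time-like loops [2], are separate questions.

It would be useful to find a deterministic condition on injection patterns that replaces (A1), and to improve $\kappa^3$ to $\kappa$ in Eq. (8).

## Appendix A: Duration of the transient

The argument is related to the loss of memory in noisy Clifford circuits [13].

Consider all Pauli strings at some starting time. Those that flip no measurement during the next $r$ layers form a subspace, of dimension $k_r$. They propagate according to the skeleton alone.

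Propagate this subspace through one more Clifford layer and put it in echelon form with respect to the order of the qubits. A qubit holds at most two pivots. So there are at least $k_r/2$ qubits $j$ for which some element $e_j$ is nontrivial on $j$ and trivial on all earlier qubits.

By (A1), $e_j$ anticommutes with an axis on qubit $j$ with probability at least $q$. The linear constraints obtained in this way are triangular on the $e_j$, hence independent. Thus $\mathbb E[k_{r+1}]\le(1-q/2)\,\mathbb E[k_r]$, and

$$\Pr[k_r>0]\le2Ne^{-qr/2}.$$

Let $t_1=\lfloor t/2\rfloor$. Except with probability $\delta_t$, both of the following hold:

1. Every nontrivial string at time $0$ flips a measurement by time $t_1$.
2. Every nontrivial string entering layer $t_1+1$ flips a measurement at one of the times $t_1+1,\dots,t-1$.

Suppose $\xi$ is newly processed at $M$. By Lemma 1, there is $G\in\mathcal G$ such that $E_\xi G$ flips $M$ and no earlier measurement. If $\xi$ had time at most $t_1$, statement 2 would make $E_\xi G$ trivial on entering layer $t_1+1$, so it could not flip $M$. Hence $\xi$ is later than $t_1$. Then $G$ flips nothing up to time $t_1$, and statement 1 gives $G=1$. So $M$ is the first measurement flipped by $E_\xi$.

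Conversely, suppose $M$ is measurement number $i$ and is the first one flipped by $E_\xi$. Then $D_{i-1}(E_\xi)=0$, while $D_i(E_\xi)=(0,\dots,0,1)$ lies outside $\mathcal W_i$ by statement 1. By Lemma 1, $\xi$ is newly processed at $M$. This proves Lemma 2. ∎

## Appendix B: Cumulative weight and information distance

### 1. Histories and distances

Fix a skeleton. A *history* on a time interval is a Pauli string together with its propagation through that interval. Two occupied sites are *adjacent* if they are attached, as inputs or outputs, to the same gate inside the interval. A *lineage* is a chain of adjacent occupied sites at consecutive times. We use two consequences of invertibility.

* **(H1)** A gate has an occupied input if and only if it has an occupied output. Hence a lineage can always be continued, forward or backward, to the end of the interval.
* **(H2)** Any union of connected components of a history is itself a history. It is therefore determined by its sites and Pauli labels at any one time.

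Let $K(y|z)$ be the prefix Kolmogorov complexity of the site $y$, given the site $z$ and a description of the skeleton. It is the length of the shortest self-delimiting program that outputs $y$ from these data. We use the following standard facts [9, 14], whose constants do not depend on the skeleton:

$$\sum_y2^{-K(y|z)}\le1,\qquad K(y|x)\le K(y|z)+K(z|x)+O(1). \tag{B1}$$

Moreover, any explicit self-delimiting description bounds $K$ up to an additive constant.

For a large enough absolute constant $c_0$, the function

$$\rho(y,z)=\max\{K(y|z),K(z|y)\}+c_0\quad(y\ne z),\qquad\rho(y,y)=0,$$

is a metric. Sites attached to the same gate are within distance $c$, for an absolute constant $c\ge1$.

### 2. The cost of moving

An *$R$-move* with *center* $z$ is a lineage that starts at $z$, runs forward or backward in time, and stops at its first site at distance at least $R$ from $z$. Its *span* is the closed time interval it covers. Its *halo* is the set of occupied sites that

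* are connected to the move in the history restricted to its span,
* lie within distance $2R$ of $z$, and
* do not have the same time as the last site of the move.

Let $h(R)$ be the infimum of $|\text{halo}|/R$ over all skeletons, histories and $R$-moves. A move takes at least $R/c$ steps, and all its sites but the last are in its halo. Hence $h(R)\ge1/c$.

**Lemma 4.** *There is an absolute constant $A$ such that, for $W\ge1$, $m=\lceil AW\rceil$ and $R\ge m$,*

$$h(mR)\ge\min\{W,\ 1.04\,h(R)\}.$$

*Proof.* Put $R'=mR$ and $p=20cW$. Let $\gamma$ be an $R'$-move with center $z$ and halo $H$, and suppose $|H|<WR'$. It suffices to find $1.04m$ pairwise disjoint halos of $R$-moves inside $H$.

By time-reversal symmetry, we may assume that $\gamma$ runs forward, with span $[u_0,u_1]$. Write $\gamma(u)$ for its site at time $u$. All numerical inequalities below hold once $A$ is large enough.

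*Step 1: main moves.* Starting from $z$, cut $\gamma$ into consecutive $R$-moves and a remainder. We call these the *main moves*. Each has endpoints less than $R+c$ apart, and the remainder has endpoints less than $R$ apart. So there are at least

$$\frac{R'-R}{R+c}\ge m-1-c$$

main moves. Their centers are within $R'$ of $z$. Their halos occupy disjoint sets of times and lie in $H$.

*Step 2: narrow times.* Let $L=\lceil R'/(20c)\rceil$. Since $|H|/L<p$, there is a time $t_-$ among the first $L$ times of $[u_0,u_1)$ at which $H$ has at most $p$ sites. There is also such a time $t_+$ among the last $L$. The triangle inequality gives

$$\rho(\gamma(t_-),\gamma(t_+))\ge0.9R'-c .$$

One of the two conditional complexities is therefore at least $0.8R'$. The remaining steps are symmetric under exchanging the two time directions, so we assume

$$K(\gamma(t_-)\,|\,\gamma(t_+))\ge0.8R'. \tag{B2}$$

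Let $\Omega$ be the component containing $\gamma$ in the history restricted to $[t_-,t_+]$. Every site of $\Omega$ within $2R'$ of $z$ belongs to $H$. Call sites at time $t_+$ *final*.

*Step 3: extra moves.* Let $\mathcal N\subset\Omega$ be any set of sites within $1.9R'$ of $z$, at mutual distances greater than $4R$. From each $y\in\mathcal N$, follow a lineage forward to time $t_+$, using (H1).

Either this lineage begins with an $R$-move centered at $y$, or it ends at a final site within $R$ of $y$. Such final sites lie in $H$ and are distinct for distinct $y$. So the second alternative occurs at most $p$ times.

We obtain at least $|\mathcal N|-p$ *extra moves*. Their halos lie in $H$, and they are pairwise disjoint because their centers are more than $4R$ apart.

*Step 4: the case in which $\Omega$ reaches beyond distance $1.9R'$ from $z$.* The set $\Omega$ is connected by steps of length at most $c$. For each integer $1\le l\le0.18m$, it therefore contains a site whose distance from $z$ lies in $(R'+5lR-c,\ R'+5lR]$.

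These sites are more than $4R$ from each other and from all main centers. Step 3 gives at least $0.18m-1-p$ extra halos that are disjoint from the main halos. The total exceeds $1.04m$.

From now on we assume that $\Omega$ lies within $1.9R'$ of $z$. Then $\Omega\subset H$, so it has fewer than $WR'$ sites and at most $p$ final sites.

*Step 5: branches.* For $u\in[t_-,t_+]$, restrict $\Omega$ to $[u,t_+]$, and let $\Omega_u$ be the component of $\gamma(t_+)$. As $u$ decreases, components grow and merge. A component $F\ne\Omega_u$ on $[u,t_+]$ that is contained in $\Omega_{u-1}$ is a *branch* with *joining time* $u$.

Distinct branches are disjoint, and each contains a final site by (H1). So there are fewer than $p$ branches. Every final site other than $\gamma(t_+)$ lies in one of them.

Order the branches by decreasing joining time. A branch with joining time $u$ is connected to $\Omega_u$ through gates of layer $u$, possibly by way of other branches with the same joining time. We can thus break ties so that each branch shares such a gate with $\Omega_u$ or with an earlier branch.

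Let $\mathcal N$ be a maximal set of sites in the union of the branches with mutual distances greater than $4R$.

*Step 6: $|\mathcal N|\ge m/20$.* Suppose otherwise. We describe $\gamma(t_-)$, given $\gamma(t_+)$, by a short program. The program keeps a list of named sites, initially just $\gamma(t_+)$ with its Pauli label. It treats the branches in order. For a branch $F$ with joining time $u$, it does the following.

1. It propagates the labelled final sites named so far back to time $u$. By (H2), this reproduces $\Omega_u$ and the earlier branches with the same joining time. It selects a site there that shares a gate with $F$, and names the adjacent site of $F$. Specifying the time offset and the choice of site takes $O(\log(WR'))$ bits.
2. It names every point of $\mathcal N$ within $4R$ of $F$ that is not yet named. Each site of $F$ is within $4R$ of $\mathcal N$, and $F$ is connected. These points can therefore be reached from named sites by successive jumps of length at most $8R+c$.
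3. It names the final sites of $F$ by jumps of length at most $4R$, and gives their Pauli labels.

A jump is specified by the list index of its starting point and a shortest program for its endpoint. It costs at most $8R+O(\log(WR'))$ bits. There are at most $|\mathcal N|+p$ jumps in total.

At the end, all final sites of $\Omega$ and their labels are known. By (H2), the program can propagate them to time $t_-$ and select $\gamma(t_-)$ with another $O(\log(WR'))$ bits.

Since $W\le m\le R$, each term $O(\log(WR'))$ is at most $R$. The total length is at most

$$9R(|\mathcal N|+p)+(p+1)R\le0.45R'+11pR\le0.5R'.$$

This contradicts Eq. (B2).

*Step 7: disjointness.* Apply Step 3 to $\mathcal N$. An extra move centered in a branch $F$ has its span inside the time interval of $F$, so its halo lies in $F$.

Discard the main moves whose spans contain $t_+$ or a joining time. There are at most $2p$ of these. Consider a remaining main move and a branch $F$ with joining time $u$. Either the span of the move is disjoint from $[u,t_+]$, or it is contained in $[u,t_+]$ and its halo lies in $\Omega_u$. In both cases the halo is disjoint from $F$.

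The number of disjoint halos in $H$ is therefore at least

$$(m-1-c-2p)+(m/20-p)\ge1.04m .\qquad∎$$

### 3. Proof of Proposition 1

Let $W\ge2$. Iterating Lemma 4 from $R=m$ gives

$$h(m^{i+1})\ge\min\{W,\ 1.04^i/c\}.$$

Hence there is a scale $R_W=\exp[O(\ln^2W)]$, with $R_W\ge m$, at which $h(R_W)\ge W$.

Let a seed $\sigma$ be born at $x$ and occupy $y$. By (H1), a lineage runs backward from $y$ to the birth time. It ends at $x$, the only site occupied at that time.

Starting from $x$, cut this lineage into $R_W$-moves. There are at least $\rho(x,y)/(2R_W)-1$ of them. Their halos are disjoint, precede $y$ in time, and each contain at least $WR_W$ sites. Thus $w(\sigma,y)\ge W[\rho(x,y)/2-R_W]$, and

$$K(x|y)\le\frac{2\,w(\sigma,y)}{W}+2R_W .$$

This also holds for $x=y$, where the left side is $O(1)$.

Now take $W=2/\mu$. Then $e^{-\mu w}\le2^{-\mu w}\le4^{R_W}\,2^{-K(x|y)}$. There are three seeds per site, so Eq. (B1) gives $\chi(\mu)\le3\cdot4^{R_W}$. ∎

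## Appendix C: Circuits with large decoding volume

Place a qubit at every vertex of a complete binary tree with levels $0,\dots,\ell$, where the $2^\ell$ leaves form level $0$. To *toggle* level $i$, apply a CNOT from every vertex of level $i-1$ to its parent. This takes two layers.

An $X$ error on a leaf stays on that leaf and its ancestors. Toggling level $i$ changes its occupation at level $i$ exactly when level $i-1$ is occupied. Every leaf error thus plays the same reversible pebble game on a line.

We use Bennett's strategy [7] with $m=2^j$. Procedure $0$ is a single toggle. Procedure $i$ runs procedure $i-1$ on $m$ consecutive segments, and then undoes the first $m-1$ runs in reverse order. By induction, procedure $j$ places a pebble at level $m^j=\ell$ in $(2m-1)^j$ toggles. It uses at most $j(m-1)+2\le jm+1$ pebbles, including the leaf.

The number of sites occupied by a leaf error, including its birth site, is therefore at most

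$$2(2m)^j(jm+1)\le2^{3j+1}\ell\le\frac{\ell}{4\kappa}.$$

Let $M$ be a $Z$-axis injection at the root at the end of the procedure. Every leaf error flips $M$. With probability at least

$$(1-\kappa)^{\ell/(4\kappa)}\ge2^{-\ell/2},$$

no other injection occurs on any site that it occupies. In that case its check set is processed at $M$. Summing over the leaves gives $\mathbb E[\min(N_C,2^\ell)]\ge2^{\ell/2}$, which proves the first claim of Theorem 2.

If the inputs are not fully prepared, prepend idle layers. By Lemma 2, the same bound holds up to $2^\ell\delta_t$, which can be made arbitrarily small.

On the other hand, Eq. (1) implies

$$\mathbb E[\min(N_C,2^\ell)]\le n_0+2\nu/q+2^\ell\delta_t.$$

Hence $n_0\ge2^{\ell/2}-2\nu/q$. Since $\log_2\ell=j^2=\Theta(\ln^2(1/\kappa))$, this matches Eq. (2). ∎

## Appendix D: Random gate ensembles

### 1. Decay rate

By Lemma 2, the stationary law is that of the first-detection rule in a circuit extending to the infinite past. Theorem 1 with $q=2\kappa/3$ and $\nu=9$ gives $b_-\ge\kappa/27$.

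For the other bound, require that the last $T$ layers contain no injection other than $M$. This has probability at least $(1-\kappa)^{NT}$ and is independent of the gates. All checks along the backpropagation of $M$ in these layers are then new.

The backpropagated string is a Markov chain on the nontrivial Pauli strings, observed every two layers for the brickwork. It is irreducible, because two-qubit Clifford gates on a connected graph act transitively on these strings. Its stationary law is uniform, and under this law a string has more than $N$ nonzero $X$ and $Z$ components on average.

In the counting of Ref. [6], each site has three check positions. By the ergodic theorem, for every $\epsilon>0$ we have $N_C\ge(3-\epsilon)NT$ with conditional probability tending to one as $T\to\infty$. Letting $\epsilon\to0$ gives $b_+\le-\frac13\ln(1-\kappa)$, and proves Eq. (7).

### 2. Random pairings

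Up to relabelling qubits, this ensemble consists of gates on fixed pairs, with an independent uniform permutation before each layer. Fix all the gates and let $\mu\le1$. We prove an averaged version of Eq. (6).

Condition on the images, under the permutations, of all sites of positive depth occupied by $\sigma_1,\dots,\sigma_{i-1}$. This fixes $S_{i-1}$. Let $a_s$ be the number of its sites at depth $s$. The remaining parts of the permutations are independent uniform bijections.

Consider a new seed that occupies $w$ sites at depth $s$, none of them in $S_{i-1}$. To meet $S_{i-1}$ at depth $s-1$, it must enter one of at most $2a_{s-1}$ gate inputs. Given its past, this has probability at most

$$\min\Big\{1,\frac{2wa_{s-1}}{N-a_s}\Big\}\le\frac{4w(a_{s-1}+a_s)}{N}.$$

The inequality follows by treating $a_s\le N/2$ and $a_s>N/2$ separately.

If this is its first meeting and it was born $r$ layers before depth $s$, it has contributed at least $w+r$ new sites. There are $3N$ seeds for each $r$. We also have $we^{-\mu w}\le1/\mu$ and $\sum_{r\ge0}e^{-\mu r}\le2/\mu$.

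Summing over $s$ bounds the expected contribution of these seeds to Eq. (6) by $48|S_{i-1}|/\mu^2$. Seeds born inside $S_{i-1}$ add at most $3|S_{i-1}|$. Thus Eq. (6) holds in conditional expectation with $\chi(\mu)$ replaced by $51/\mu^2$. The iteration in Lemma 3 then holds in expectation with the same replacement.

Taking $\mu=q/2$ and using Eq. (5), we obtain

$$\mathbb E[V^k]\le k!\,\big(408e^2/q^3\big)^k .$$

Hence $\mathbb E[e^{\theta V}]\le2$ for $\theta=q^3/(816e^2)$. Markov's inequality, Eq. (4) and Lemma 2 give Eq. (8). ∎
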